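\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\pa{\partial}
\def\na{\nabla}
\def\eps{\varepsilon}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\EE{\mathbb{E}}
\def\calE{\mathcal{E}}
\def\calT{\mathcal{T}}
\def\calD{\mathcal{D}}
\def\calQ{\mathcal{Q}}
\def\calR{\mathcal{R}}
\def\calW{\mathcal{W}}
\def\sH{\mathsf{H}}
\def\sA{\mathsf{A}}
\def\sM{\mathsf{M}}
\def\sR{\mathsf{R}}
\def\sL{\mathsf{L}}
\def\ff{\mathsf{f}}
\def\sg{\mathsf{g}}
\def\un{\mathbf{1}}
\def\HS{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
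\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\par\medskip\noindent{\em #1}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title[The selfconsistent subband model]{A derivation of the selfconsistent subband model for the bidimensional electron gas in a strong magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an electron gas confined in a slab and subject to a strong magnetic field parallel to it, in the regime where the selfconsistent potential is as large as the confinement. We prove that, as long as no population inversion occurs, the gas is described by the Vlasov-Schr\"odinger-Poisson subband model, in which the transverse modes and the effective masses are themselves unknowns. The limit holds in trace norm, with an algebraic rate. For smooth occupation numbers, it is obtained from the Schr\"odinger-Poisson system. For Fermi seas, it is obtained directly from the $N$-electron Schr\"odinger equation with Coulomb interaction. With one occupied subband, the first result holds for large data on every finite time interval. An example shows that it can fail after a vanishingly short time if the populations are inverted. The main tool is an energy modulated by a Fermi level that depends on the point of phase space.
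\end{abstract}

\maketitle

\section{Introduction}

\subsection{The singularly perturbed problem}
The transport of a bidimensional electron gas is commonly described by the subband model \cite{AFS,BM1}. The electrons are classical along the plane of the gas and quantum across it. They occupy the eigenmodes of a one-dimensional Schr\"odinger operator whose potential they create, and the eigenvalues of this operator drive their longitudinal motion. The aim of this article is to derive this model from three-dimensional quantum dynamics, in the presence of a magnetic field parallel to the plane.

The gas fills the slab $\Omega=\TT^2\times(0,1)$, where $\TT^2=\RR^2/\mathbb Z^2$, and we write $x=(X,z)$. Wavefunctions and electric potentials vanish at $z=0$ and $z=1$. Given a small parameter $\eps>0$, we set $N=(2\pi\eps)^{-2}$, $D=-i\eps\na_X$ and
$$h=(D_1+Bz)^2+D_2^2-\pa_z^2+V_c(x).$$
Here $B\in\RR$, and $V_c\in C^\infty(\overline\Omega)$ is a nonnegative applied potential. We denote by $G=(-\Delta)^{-1}$ the Green operator of $\Omega$. Its kernel $G(x,x')\geq0$ has the Coulomb singularity $1/(4\pi|x-x'|)$.

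We have two starting models. The first is the Schr\"odinger-Poisson system for a density operator $0\leq\gamma\leq1$ on $L^2(\Omega)$:
\be\label{SP}
i\eps\pa_t\gamma=[h+G\rho_\gamma,\gamma],\qquad \rho_\gamma(x)=N^{-1}\gamma(x,x).
\ee
The second, for integer $N$, is the Schr\"odinger equation for a pure or mixed state $\Gamma$ of $N$ spinless electrons, that is, a nonnegative operator of trace one on $\bigwedge^NL^2(\Omega)$:
\be\label{NB}
i\eps\pa_t\Gamma=[H_N,\Gamma],\qquad H_N=\sum_{j=1}^Nh_j+\frac1N\sum_{j<l}G(x_j,x_l).
\ee
In this case $\gamma$ denotes the one-particle density operator of $\Gamma$, normalized by $\Tr\gamma=N$. For fixed $\eps$, finite energy data give global solutions of both models, and the respective energies
$$\calE^\eps=\frac1N\Tr h\gamma+\frac12\int_\Omega\rho_\gamma\,G\rho_\gamma,\qquad\calE^\eps=\frac1N\Tr H_N\Gamma$$
are conserved. In \eqref{SP} and \eqref{NB}, the fast transverse motion, of frequency $1/\eps$, is {\em nonlinear at leading order}.

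Let us recall what is known. The subband model was put in mathematical form by Ben Abdallah and M\'ehats, who constructed weak solutions \cite{BM1} and derived it for a {\em given} potential \cite{BM2}. Classical solutions are studied in \cite{BMQ}. The linear limit belongs to space-adiabatic theory \cite{T}. Nonlinear confinement limits were obtained in \cite{BAMP,BACM} and, with a magnetic field, by Delebecque-Fendt and M\'ehats \cite{DM}. In these works the nonlinearity is small compared with the transverse energy, so the transverse modes are those of a fixed linear operator. The nonlinear adiabatic theorems of \cite{CF,FJ,Sp} concern a single wavefunction, under smallness or spectral conditions. The Vlasov equation has been derived from fermionic many-body dynamics in many settings, see e.g.\ \cite{NS,BPS,CLS} and \cite{CS} for a magnetic field, but there all the directions are semiclassical and there is no fast motion. To our knowledge, the selfconsistent subband model had only been derived formally, even from \eqref{SP} with $B=0$.

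\subsection{The physical scaling}
Let $\ell$ and $L$ be the width and the length of the device, and let $m_\perp$ and $m_\parallel$ be the transverse and longitudinal masses. The unit of energy is $\hbar^2/(2m_\perp\ell^2)$, and $\eps=(\ell/L)\sqrt{m_\perp/m_\parallel}$. One subband holds about $\eps^{-2}$ electrons with energy of order one, which explains the value of $N$. The unit of time is the time they take to cross the device.

The operator $h$ is that of \cite{DM} multiplied by $\eps^2$. In these units, \cite{DM} treats momenta $D=O(\eps)$ and a selfconsistent potential of size $\eps^2$. Here both are of order one. As in \cite{BM1}, the Poisson equation is kept three-dimensional, which corresponds to a heavy longitudinal mass or to an anisotropic permittivity. The regime in which it degenerates into an equation in $z$ alone is not treated.

\subsection{Heuristics in a simplified case}
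Take $B=0$ and $V_c=V_c(z)$. If $\gamma=f(D)\otimes|u\rangle\langle u|$ has unit mass, then \eqref{SP} reduces to
\be\label{1D}
i\eps\pa_tu=\left(-\pa_z^2+V_c+G|u|^2\right)u.
\ee
The subband model predicts that $u$ stays close to a nonlinear eigenfunction of \eqref{1D}. A direct stability estimate loses a factor $e^{Ct/\eps}$, and for excited states this loss can be real. The ground state is stable because it minimizes a conserved energy.

An inhomogeneous gas is far from minimizing its energy. However, the fast motion does not move particles in the longitudinal phase space, so any {\em scalar} observable $\theta$ on this space varies slowly. We shall subtract from the energy such an observable, chosen so that the subband state becomes a minimizer. This is possible when the lower subbands are more populated than the upper ones.

\subsection{Main results}
Let $Z=(X,v)\in\TT^2\times\RR^2$ and $\{a,b\}=\na_va\cdot\na_Xb-\na_Xa\cdot\na_vb$. For a potential $W(t,x)$, consider on $L^2(0,1)$ the Dirichlet operator
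$$\sH(t,Z)=-\pa_z^2+(v_1+Bz)^2+v_2^2+V_c(X,z)+W(t,X,z).$$
Its eigenvalues $E_0<E_1<\cdots$ are simple. We denote by $\chi_p$ real normalized eigenfunctions, by $\Pi_p$ the eigenprojectors, and by $\tr$ the trace on $L^2(0,1)$. The subband model reads
\be\label{VSP}
\pa_tf_p+\{E_p,f_p\}=0,\qquad W=G\rho,\qquad\rho=\sum_p\int_{\RR^2}f_p\,\chi_p^2\,dv.
\ee
Its state and its energy are
$$\ff=\sum_pf_p\,\Pi_p,\qquad\calE=\int\tr(\sH\,\ff)\,dZ-\frac12\int_\Omega W\rho\,dx.$$

\begin{ass}[No population inversion]\label{ass}
One has $f_p=0$ for $p>P$, and there are smooth compactly supported functions $\phi_0,\dots,\phi_P$ of $Z$, with values in $[0,1]$, such that one of the following holds.

{\rm (S)} Smooth occupation numbers: $f_p=\phi_p$, and $\phi_{p+1}<\phi_p$ on $\supp\phi_{p+1}$.

{\rm (F)} Fermi seas: $f_p=\un_{\{\phi_p>1/2\}}$, $\{\phi_{p+1}\geq\frac12\}\subset\{\phi_p>\frac12\}$, and $\na_v\phi_p\neq0$ on $\{\phi_p=\frac12\}$.
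\end{ass}

A solution of \eqref{VSP} is called {\em regular} if the $\phi_p$ are smooth, solve $\pa_t\phi_p+\{E_p,\phi_p\}=0$ and satisfy Assumption \ref{ass} at each time, and if $W$ and $\rho$ are smooth functions of $(t,X)$ with values in $C([0,1])$.

\begin{proposition}\label{cauchy}
Initial data satisfying Assumption \ref{ass} generate a unique maximal regular solution on an interval $[0,T_{max})$, and $\calE$ is conserved. In case {\rm (S)}, if $T_{max}<\infty$, then the solution is smooth up to $T_{max}$ and the ordering in {\rm (S)} fails at that time. In particular, $T_{max}=\infty$ in case {\rm (S)} when $P=0$.
\end{proposition}

To compare $\ff$ with $\gamma$, fix a real radial $\varphi\in C_c^\infty(\RR^2)$ with $\|\varphi\|_{L^2}=1$. For small $\eps$, the functions
$$\psi_Z(Y)=\eps^{-1/2}\varphi\big((Y-X)/\sqrt\eps\big)\,e^{iv\cdot(Y-X)/\eps}$$
define unit vectors of $L^2(\TT^2)$. For an operator-valued symbol $a$, we set
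$$\calT(a)=N\int|\psi_Z\rangle\langle\psi_Z|\otimes a(Z)\,dZ,$$
so that $\calT(1)=1$. The trace norm is denoted by $\|\cdot\|_1$.

\begin{theorem}[From the Schr\"odinger-Poisson system]\label{theo1}
Consider a regular solution of \eqref{VSP} of type {\rm (S)}, and let $T<T_{max}$. There exists $C>0$ such that the following holds for all small $\eps$ and all $\delta\in[0,1]$. If a solution $0\leq\gamma\leq1$ of \eqref{SP} satisfies
\be\label{hyp}
\frac1N\left\|\gamma(0)-\calT(\ff(0))\right\|_1\leq\delta,\qquad\calE^\eps\leq\calE+\delta,
\ee
then
\be\label{concl}
\sup_{0\leq t\leq T}\frac1N\left\|\gamma(t)-\calT(\ff(t))\right\|_1\leq C\left(\delta+\eps^{1/16}\right)^{1/4}.
\ee
\end{theorem}

\begin{theorem}[From the $N$-electron equation]\label{theo2}
Consider a regular solution of \eqref{VSP} of type {\rm (F)} with $\sum_p\int f_p\,dZ=1$, and let $T<T_{max}$. There exists $C>0$ such that, for all large $N$ and all $\delta\in[0,1]$, every solution of \eqref{NB} satisfying \eqref{hyp} satisfies \eqref{concl}.
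\end{theorem}

The ordering of the populations cannot be dropped.

\begin{proposition}\label{counter}
For $B=0$ and a suitable $V_c(z)$, there is a smooth stationary solution of \eqref{VSP}, with only $f_1$ nonzero, having the following property. There are solutions of \eqref{SP} which satisfy \eqref{hyp} with $\delta=O(\eps)$, and for which $N^{-1}\|\gamma(t)-\calT(\ff)\|_1$ equals a fixed positive number at a time $t=O(\eps|\log\eps|)$.
\end{proposition}

\noindent{\bf Comments on Theorems \ref{theo1} and \ref{theo2}.}

\step{1. The selfconsistent cyclotron mass.} Perturbation theory gives the inverse effective mass in the direction perpendicular to the field:
$$\frac12\,\pa_{v_1}^2E_p=1-\sum_{q\neq p}\frac{\big(\int_0^12Bz\,\chi_p\chi_q\,dz\big)^2}{E_q-E_p}.$$
This is the formula of \cite{DM}, but the modes now depend on $(t,X,v_1)$ and on the solution. No sign condition on this quantity is needed, and no symmetry of $V_c$.

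\step{2. Initial data.} In Theorem \ref{theo1}, $\gamma(0)=\calT(\ff(0))$ satisfies \eqref{hyp} with $\delta=O(\eps)$. In Theorem \ref{theo2}, this operator has trace $N$. Lieb's variational principle \cite{L} provides a mixture of Slater determinants with this one-particle density operator and with energy at most the Hartree energy, so \eqref{hyp} holds again with $\delta=O(\eps)$. For pure states, see Remark \ref{slater}. No smallness is assumed, nor any commutator bound on the quantum data.

\step{3. What is not proved.} The exponents are not optimized. The many-body theorem is restricted to Fermi seas, that is, to zero temperature. Proposition \ref{counter} does not say that every population inversion is unstable.

\subsection{Scheme of the proof}
Both theorems are proved at once, in three steps.

\step{Step 1: the local Fermi level.} A state of type (S) is a superposition of Fermi seas indexed by a level $\lambda$. In Section \ref{sec2}, we build a scalar function $\theta$ such that each sea is the negative spectral projector of $\sH-\theta$. The Pauli principle then makes $\sH-\theta$ coercive. A corrector of size $\eps$ takes care of the interband terms.

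\step{Step 2: a common form for the two models.} In Section \ref{sec3}, we freeze the positions of $\sqrt N$ electrons. The others then satisfy an exact mean-field identity with a random potential. The Coulomb singularity is controlled by the Lieb-Thirring inequality in the variable $z$.

\step{Step 3: the modulated energy.} In Section \ref{sec4}, we differentiate the energy minus the observable $\theta$. No factor $1/\eps$ appears, the linear terms cancel, and the quadratic ones are controlled by Step 1.

\medskip
The last step follows the pattern of the modulated energy method \cite{Br} and of the energy-Casimir method, used for Schr\"odinger-Poisson steady states in \cite{MRW}. The coercivity of the energy relative to a Fermi sea is a classical idea, see e.g.\ \cite{FLLS}. Splitting the particles into two groups goes back to L\'evy-Leblond \cite{LL}. The new point is that the Casimir depends on time and on $Z$, and that it follows several subband flows at once. Propositions \ref{cauchy} and \ref{counter} are proved in Appendices \ref{appA} and \ref{appC}.

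\section{The local Fermi level}\label{sec2}

We fix a regular solution and $T<T_{max}$. From now on, constants may depend on them, but not on $\eps$ or $\delta$. Since $V_c,W\geq0$, we have $\sH\geq-\pa_z^2\geq\pi^2$.

In case (S), let $\nu$ be the Lebesgue measure on $\Lambda=[0,1]$. In case (F), let $\nu$ be the unit mass on $\Lambda=\{1/2\}$. For $\lambda\in\Lambda$, set
$$\Sigma_p=\{Z:\ \phi_p(t,Z)>\lambda\},\qquad\sg=\sum_{p\leq P}\un_{\Sigma_p}\Pi_p,\qquad\calD_p=\pa_t+\{E_p,\cdot\},$$
with $\Sigma_p=\emptyset$ for $p>P$. In both cases $\ff=\int\sg\,d\nu$. By Liouville's theorem, every smooth $u(t,Z)$ satisfies
\be\label{liouville}
\frac d{dt}\int_{\Sigma_p}u\,dZ=\int_{\Sigma_p}\calD_pu\,dZ.
\ee
Matrix elements are always taken in the basis $(\chi_p)$.

\subsection{Construction}

\begin{lemma}\label{level}
There exist $R\geq1$, $c>0$ and a smooth real function $\theta(t,\lambda,Z)$, vanishing for $|v|\geq R$, such that the functions $K_p=E_p-\theta$ have the following properties.

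(i) $\Sigma_p=\{K_p<0\}$ for all $p$.

(ii) At each point, $|K_p|\geq cE_p$ for all $p$ except at most one. An exception can only occur for $p\leq P$ and $|v|\leq R$.

(iii) $|\calD_pK_p|\leq C|K_p|$ for $p\leq P$.

(iv) For $p\leq P$, all $(t,X)$ and all $\tau>0$, the set $\{(\lambda,v):|v|\leq R,\ |K_p|<\tau\}$ has $\nu\otimes dv$ measure at most $C\tau$.
\end{lemma}

\begin{proof}
In $[0,T]\times\Lambda\times\TT^2\times\RR^2$, consider the compact sets
$$S_p=\{\lambda=\phi_p(t,Z),\ Z\in\supp\phi_p(t)\},\qquad p\leq P.$$
They are pairwise disjoint by Assumption \ref{ass}. The integer $n=\#\{p:\phi_p>\lambda\}$ is locally constant outside $\bigcup S_p$. Near $S_p$, it equals $p+1$ if $\phi_p>\lambda$, and $p$ otherwise. Set $\theta^*=(E_{n-1}+E_n)/2$ if $n\geq1$, and $\theta^*=0$ if $n=0$. Then $K_p^*=E_p-\theta^*$ is negative exactly on $\Sigma_p$, and $|K_p^*|\geq c$.

Let $a>0$ be small. Choose a smooth cutoff $\xi_p(t,Z)\in[0,1]$ with $\calD_p\xi_p=0$, which at $t=0$ equals $1$ near $\supp\phi_p$ and is supported in the $a$-neighbourhood of this set. Let $\eta\in C_c^\infty((-1,1);[0,1])$ equal $1$ near $0$, and put $\eta_p=\xi_p\,\eta((\lambda-\phi_p)/a)$. Then $\calD_p\eta_p=0$ and $\eta_p=1$ near $S_p$. For small $a$, the $\eta_p$ are supported in small disjoint neighbourhoods of the $S_p$. Hence
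$$\theta=\Big(1-\sum_p\eta_p\Big)\theta^*+\sum_p\eta_p\,(E_p+\phi_p-\lambda)$$
is smooth, and it vanishes for large $v$.

On $\supp\eta_p$, we have
\be\label{Kp}
K_p=\eta_p(\lambda-\phi_p)+(1-\eta_p)K_p^*,
\ee
and the two terms have the same sign. For $q\neq p$, $K_q$ has there the sign of $K_q^*$ and is bounded away from $0$, provided $a$ is smaller than half the spectral gaps. This gives (i) and (ii), and shows that $|K_p|\geq c$ outside $\supp\eta_p$. So (iii) and (iv) need only be checked on $\supp\eta_p$.

By \eqref{Kp}, $|\calD_pK_p|=(1-\eta_p)|\calD_pK_p^*|\leq C|K_p|$, which is (iii). Moreover $|K_p|\geq\min(c,|\lambda-\phi_p|)$. We obtain (iv) by integrating in $\lambda$ in case (S), and from $\na_v\phi_p\neq0$ in case (F).
\end{proof}

\subsection{The corrector}
Let $\zeta(v)$ be a smooth cutoff, equal to $1$ for $|v|\leq R$ and to $0$ for $|v|\geq2R$. Introduce the bounded operator
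$$\sM=\pa_t\theta+\{\sH,\theta\}-\pa_tW.$$
Define a selfadjoint operator $\sA$ by
$$\sA_{pq}=i\,\zeta\,\frac{\sM_{pq}}{E_p-E_q}\quad\text{if $p\neq q$ and $\min(p,q)\leq P$,}\qquad\sA_{pq}=0\quad\text{otherwise.}$$
Using reduced resolvents, $\sA$ is a finite sum of operators $|u\rangle\langle u'|$, where $u,u'$ are smooth in $(t,\lambda,Z)$ with values in $H^2\cap H_0^1(0,1)$. For a real function $w(X,z)$, smooth in $X$ with values in $C([0,1])$, we set
$$\sR=\sM+i[\sH,\sA],\qquad\sL_w=\{w,\theta\}+i[w,\sA].$$
The operator $\sR$ is uniformly bounded. For $|v|\leq R$, it commutes with $\Pi_0,\dots,\Pi_P$. The Hellmann-Feynman formula gives
\be\label{Rpp}
\sR_{pp}=\calD_p\theta-\pa_tE_p=-\calD_pK_p.
\ee

\begin{lemma}\label{identities}
We have
\begin{align}
\frac d{dt}\iint\theta\tr\sg\,dZ\,d\nu&=\iint\tr\big((\pa_tW+\sR)\sg\big)\,dZ\,d\nu,\label{id1}\\
\iint\tr(\sL_w\,\sg)\,dZ\,d\nu&=-\int_\Omega w\,\pa_t\rho\,dx.\label{id2}
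\end{align}
\end{lemma}

\begin{proof}
Identity \eqref{id1} follows from \eqref{liouville} and \eqref{Rpp}.

For \eqref{id2}, let $\calD=\pa_t+\{\theta,\cdot\}$. We have $\calD\sH=\pa_t\theta-\sM$. Hence, for $p\leq P$, $q\neq p$ and $|v|\leq R$, first order perturbation theory gives
$$(\calD\Pi_p)_{qp}=\frac{\sM_{qp}}{E_q-E_p},\qquad\text{that is,}\qquad\calD\Pi_p=-i[\sA,\Pi_p].$$
Therefore the function $u=\tr(w\Pi_p)$ satisfies $\calD u=-\tr(\sL_w\Pi_p)$ on $\Sigma_p$. On the other hand, by Lemma \ref{level} (i),
$$\int_{\Sigma_p}(\calD_p-\calD)u\,dZ=\int_{\Sigma_p}\{K_p,u\}\,dZ=\int\{\min(K_p,0),u\}\,dZ=0.$$
So \eqref{liouville} becomes $\frac d{dt}\int_{\Sigma_p}\tr(w\Pi_p)\,dZ=-\int_{\Sigma_p}\tr(\sL_w\Pi_p)\,dZ$. It remains to sum over $p$ and to integrate in $\lambda$.
\end{proof}

\subsection{Coercivity}

\begin{lemma}\label{coercive}
Fix $t\in[0,T]$. Let $m(\lambda,Z)$ be a measurable family of operators on $L^2(0,1)$ with $0\leq m\leq1$ and $\iint\tr(\sH m)\,dZ\,d\nu<\infty$. Then
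$$I(m):=\iint\tr\big((\sH-\theta)(m-\sg)\big)\,dZ\,d\nu$$
is nonnegative, and
\begin{align}
\iint\big|\tr\big(\sR(m-\sg)\big)\big|\,dZ\,d\nu&\leq CI(m),\label{c1}\\
\iint\big|\tr\big(\sL_w(m-\sg)\big)\big|\,dZ\,d\nu&\leq C\|w\|_{H^1(\Omega)}\,I(m)^{1/2},\label{c2}\\
\iint\tr\big((1-\sg)m+\sg(1-m)\big)\,dZ\,d\nu&\leq C\big(I(m)+I(m)^{1/2}\big).\label{c3}
\end{align}
\end{lemma}

\begin{proof}
Let $d=m-\sg$. We have $d_{pp}\leq0$ on $\Sigma_p$ and $d_{pp}\geq0$ elsewhere. Thus the integrand of $I(m)$ is
$$e=\sum_p|K_p|\,|d_{pp}|\geq0.$$
For $|v|\leq R$, we use the block structure of $\sR$. The blocks $p\leq P$ are controlled by \eqref{Rpp} and Lemma \ref{level} (iii). In the remaining block, $d$ is nonnegative and has trace at most $Ce$. For $|v|>R$, the last statement applies to $d$ itself. This proves \eqref{c1}.

Set $\bar e(X)=\iint e\,dv\,d\nu$. We have $|d_{pp}|\leq\un_{\{|K_p|<\tau\}}+e/\tau$. Using Lemma \ref{level} (iv) and optimizing in $\tau$, we get
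\be\label{diag}
\iint_{|v|\leq R}|d_{pp}|\,dv\,d\nu\leq C\,\bar e(X)^{1/2},\qquad p\leq P.
\ee
The integrand in \eqref{c3} equals $\sum_p|d_{pp}|$, so \eqref{c3} follows from \eqref{diag} and Lemma \ref{level} (ii).

Finally, $m^2\leq m$ implies $\sum_q|d_{pq}|^2\leq|d_{pp}|$. This controls every row of $d$ except the possible exceptional one, whose off-diagonal entries are controlled by symmetry. Hence
$$\|\sH^{1/2}d\|_{\HS}^2=\sum_{p,q}E_p|d_{pq}|^2\leq Ce+C\un_{\{|v|\leq R\}}\sum_{p\leq P}|d_{pp}|^2.$$
With \eqref{diag}, this gives $\iint_{|v|\leq2R}\|\sH^{1/2}d\|_{\HS}\,dv\,d\nu\leq C\bar e(X)^{1/2}$. The kernels of $\sH^{-1}$ and $\sA$ are bounded, so
$$\|\sL_w\sH^{-1/2}\|_{\HS}\leq C\un_{\{|v|\leq2R\}}\big(\|\na_Xw(X,\cdot)\|_{L^2_z}+\|w(X,\cdot)\|_{L^2_z}\big).$$
The Cauchy-Schwarz inequality in $X$ yields \eqref{c2}.
\end{proof}

\section{The quantum estimates}\label{sec3}

\subsection{Preliminaries}
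Write a symbol as $a(Z)=\sum_{k\in2\pi\mathbb Z^2}\int\hat a(k,y)e^{i(k\cdot X+y\cdot v)}dy$, and set
$$\Op(a)=\sum_k\int e^{ik\cdot X}e^{iy\cdot D}\otimes\hat a(k,y)\,dy,\qquad\nn{a}_n=\sum_k\int(1+|k|+|y|)^n\|\hat a(k,y)\|\,dy.$$
The integral in $y$ is omitted when $a$ does not depend on $v$. A direct computation gives
$$\calT(e^{i(k\cdot X+y\cdot v)})=c_\varphi(\sqrt\eps k,\sqrt\eps y)\,e^{ik\cdot X}e^{iy\cdot D},$$
where $c_\varphi$ is smooth, bounded and even, with $c_\varphi(0)=1$. Also $\calT(v)=D$ and $\calT(|v|^2)=|D|^2+\text{const}\cdot\eps$. Therefore, in operator norm,
\be\label{toep}
\|\calT(a)-\Op(a)\|\leq C\eps\nn{a}_2,\qquad\calT(\sH)=h+W+O(\eps).
\ee

Our test observable, which depends on $(t,\lambda)$, is
$$b=\Op(\theta+\eps\sA).$$
We claim that, in operator norm,
\be\label{calculus}
\pa_tb+\frac i\eps[h+W+w,b]=\calT(\pa_tW+\sR+\sL_w)+O\big(\eps(1+\nn{w}_3)\big).
\ee
Indeed, $[e^{ik\cdot X},e^{iy\cdot D}]=(1-e^{i\eps k\cdot y})e^{ik\cdot X}e^{iy\cdot D}$. As $\theta$ is scalar, this gives
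$$\frac i\eps[w,b]=\Op(\sL_w)+O(\eps\nn{w}_2),$$
and likewise for $V_c+W$. The operator $h-V_c=h^0(D)$ is an operator-valued polynomial of degree two in $D$, and for any $a(v)$,
$$[h^0(D),e^{ik\cdot X}a(D)]=e^{ik\cdot X}\big([h^0,a]+\eps\,(k\cdot\na_vh^0)\,a+\eps^2|k|^2a\big)(D).$$
Thus the left-hand side of \eqref{calculus} has principal symbol $\pa_t\theta+\{\sH,\theta\}+i[\sH,\sA]+\sL_w$. This symbol is smooth and compactly supported, and it equals $\pa_tW+\sR+\sL_w$. We conclude by \eqref{toep}.

We shall also use that $N|\langle\psi_Z,\psi_{Z'}\rangle|^2$ is an even probability density in $Z-Z'$, with second moment $O(\eps)$. With \eqref{toep}, this implies, for a scalar symbol $u$,
\be\label{traceT}
\Big|\frac1N\Tr\big(\Op(u)\calT(a)\big)-\int u\tr a\,dZ\Big|\leq C\eps\nn{u}_2\int\|a(Z)\|_1\,dZ.
\ee

\subsection{A common formulation of the two models}
We regularize the Green operator by setting
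$$G_s=\int_s^\infty e^{\tau\Delta}d\tau=e^{s\Delta}G,\qquad0<s\leq1.$$
Then $0\leq G_s\leq G$, both as operators and as kernels, and $G_s(x,x)\leq Cs^{-1/2}$. The pairing between measures and functions on $\Omega$ is denoted by $(\cdot,\cdot)$.

At each time we now define a positive measure $\sigma$ on $\Omega$ and operators $0\leq\gamma_\lambda\leq1$, $\lambda\in\Lambda$. They may be random, and $\EE$ denotes the expectation.
\begin{itemize}
\item[--] In Theorem \ref{theo1}, we take $\sigma=\rho_\gamma$ and $\gamma_\lambda=\un_{(\lambda,\infty)}(\gamma)$. There is no randomness.
\item[--] In Theorem \ref{theo2}, let $M=\lceil\sqrt N\rceil$. The positions $\omega=(x_{N-M+1},\dots,x_N)$ are drawn according to their law in the state $\Gamma(t)$, and
$$\sigma=\frac{N-1}{NM}\sum_{l>N-M}\delta_{x_l}.$$
If $\Gamma=\sum_n|\Psi_n\rangle\langle\Psi_n|$, then $\sum_n|\Psi_n(\cdot,\omega)\rangle\langle\Psi_n(\cdot,\omega)|$ is, after normalization, a state of $N-M$ fermions. We let $\gamma_{1/2}$ be its one-particle density operator.
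\end{itemize}
For operators $a$ which may depend on $\lambda$ and $\omega$, we write
$$\langle a\rangle=\frac1N\,\EE\int\Tr(a\gamma_\lambda)\,d\nu.$$
The partial scalar product $m(\lambda,Z)=\langle\psi_Z,\gamma_\lambda\psi_Z\rangle$ is an operator on $L^2(0,1)$. It satisfies $0\leq m\leq1$ and
\be\label{husimi}
\langle\calT(a)\rangle=\EE\iint\tr(am)\,dZ\,d\nu.
\ee

\begin{lemma}\label{common}
Assume \eqref{hyp}. In both cases, the mass of $\sigma$, $\langle1\rangle$ and $\langle h\rangle$ are bounded by a constant. For bounded functions $u(x)$ and $0<s\leq1$, we have
\begin{gather}
\Big\|\EE\int\gamma_\lambda\,d\nu-\gamma\Big\|_1\leq CN\eps,\qquad\big|\EE(\sigma,u)-\langle u\rangle\big|\leq C\eps\|u\|_{L^\infty},\label{m1}\\
\langle h\rangle+\frac12\EE(\sigma,G_s\sigma)\leq\calE^\eps+C\eps s^{-1/2},\label{m2}\\
\frac d{dt}\langle b\rangle=\Big\langle\pa_tb+\frac i\eps[h+G\sigma,b]\Big\rangle.\label{m3}
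\end{gather}
\end{lemma}

\begin{proof}
The operators $b$ and $[h,b]$ are bounded, so the Heisenberg equation for $b$ is valid for finite energy states.

For \eqref{SP}, we have $\gamma=\int_0^1\gamma_\lambda\,d\lambda$, which gives \eqref{m1} and \eqref{m2}. The operator $\gamma(t)$ is obtained from $\gamma(0)$ by conjugation with the propagator of $h+G\sigma$. So are its spectral projectors, which gives \eqref{m3}.

For \eqref{NB}, symmetry gives $\EE\gamma_{1/2}=(1-M/N)\gamma$ and $\EE\sigma=(1-1/N)\rho_\gamma$, whence \eqref{m1}. Separating the diagonal terms, we find
$$\EE(\sigma,G_s\sigma)\leq\frac{N-1}N\Tr\big(\Gamma\,G(x_1,x_2)\big)+\frac{Cs^{-1/2}}M.$$
Since $h\geq0$, this gives \eqref{m2}. By symmetry again,
$$\frac d{dt}\Tr(\Gamma b_1)=\Tr\Big(\Gamma\Big(\pa_tb_1+\frac i\eps\big[h_1+(G\sigma)(x_1),b_1\big]\Big)\Big),$$
where $\sigma$ is viewed as a function of $x_{N-M+1},\dots,x_N$. Multiplying by $1-M/N$, we obtain \eqref{m3}.

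In both cases, the bounds on the masses follow from \eqref{hyp}, and the bound on $\langle h\rangle$ from \eqref{m2} with $s=1$.
\end{proof}

\subsection{The Coulomb singularity}
From now on $s=\eps^{2/5}$. We decompose
\be\label{split}
G\sigma=W+w+r,\qquad w=G_s(\sigma-\rho),\qquad r=\int_0^se^{\tau\Delta}(\sigma-\rho)\,d\tau.
\ee
The Fourier coefficients of $w$ in $X$ are bounded, uniformly in $z$, by
$$C\int_s^\infty\tau^{-1/2}e^{-\tau(1+|k|^2)}d\tau\leq C(1+|k|)^{-1}e^{-s|k|^2/2}.$$
Moreover $G_s(-\Delta)G_s\leq G_s$. Hence
\be\label{w}
\nn{w}_3\leq Cs^{-2},\qquad\|w\|_{H^1}^2\leq C\big(\sigma-\rho,G_s(\sigma-\rho)\big).
\ee

To treat $r$, we use the seminorms
$$[F]_\beta=\sup_{Y\in\RR^2\setminus\{0\}}|Y|^{-\beta}\,\|F(\cdot+Y,\cdot)-F\|_{L^{3/2}(\Omega)}$$
and the following lemma, proved in Appendix \ref{appB}.

\begin{lemma}\label{commutator}
Let $2/3<\beta<1$ and $F\in L^2(\Omega)$. For every operator $0\leq\gamma'\leq1$ with $\Tr h\gamma'<\infty$,
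$$\frac1{N\eps}\big|\Tr\big([F,b]\gamma'\big)\big|\leq C\eps^{\beta-1}[F]_\beta\Big(\frac{\Tr h\gamma'}N\Big)^{1/3}+C\|F\|_{L^2}\Big(\frac{\Tr\gamma'}N\Big)^{1/2}.$$
\end{lemma}

\begin{lemma}\label{singular}
We have $|\langle\eps^{-1}[r,b]\rangle|\leq C\eps^{1/16}$.
\end{lemma}

\begin{proof}
The heat kernel bound gives $\|r\|_{L^2}\leq C\int_0^s\tau^{-3/4}d\tau\leq C\eps^{1/10}$.

Next, $e^{2\tau\Delta}\leq\tau^{-1}G_\tau$. Interpolating between $L^1$ and $L^2$, and using \eqref{m2}, we get
$$\EE\|e^{\tau\Delta}\sigma\|_{L^{3/2}}^3\leq C\,\EE\|e^{\tau\Delta}\sigma\|_{L^2}^2\leq C\tau^{-1}(1+\eps\tau^{-1/2}).$$
The function $\rho$ is bounded, and $[e^{\tau\Delta}u]_\beta\leq C\tau^{-\beta/2}\|e^{\tau\Delta/2}u\|_{L^{3/2}}$. Therefore
$$\big(\EE[r]_\beta^3\big)^{1/3}\leq C\int_0^s\tau^{-\beta/2}\big(\tau^{-1/3}+\eps^{1/3}\tau^{-1/2}\big)d\tau\leq C_\beta\big(s^{1/6}+\eps^{1/3}\big)\leq C_\beta\,\eps^{1/15}.$$
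We apply Lemma \ref{commutator} to each $\gamma_\lambda$ with $\beta=1-\frac1{240}$, and average by H\"older's inequality. Since $\frac1{15}-\frac1{240}=\frac1{16}$, the lemma follows.
\end{proof}

\section{Proof of the main theorems}\label{sec4}

We introduce the modulated energy
$$\calQ(t)=\calE^\eps-\calE-\mathrm{Re}\,\langle b\rangle+\iint\theta\tr\sg\,dZ\,d\nu$$
and the nonnegative quantity
$$\calR(t)=\EE I(m)+\frac12\EE\big(\sigma-\rho,G_s(\sigma-\rho)\big).$$

\step{Step 1: lower bound.} Since $\|G_s\rho-W\|_{L^\infty}\leq s\|\rho\|_{L^\infty}$, we deduce from \eqref{m1} that
$$\frac12\EE(\sigma,G_s\sigma)=\frac12\EE\big(\sigma-\rho,G_s(\sigma-\rho)\big)+\langle W\rangle-\frac12\int W\rho+O(s).$$
By \eqref{toep} and \eqref{husimi},
$$\langle h+W-b\rangle=\EE\iint\tr\big((\sH-\theta)m\big)\,dZ\,d\nu+O(\eps).$$
We insert these identities in \eqref{m2} and recall the definition of $\calE$. This yields
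\be\label{lower}
\calR(t)\leq\calQ(t)+C\eps^{2/5}.
\ee

\step{Step 2: time derivative.} The energies $\calE^\eps$ and $\calE$ are constant. We compute $\frac d{dt}\langle b\rangle$ from \eqref{m3} and \eqref{split}. The part $r$ is estimated by Lemma \ref{singular}. To the other terms we apply \eqref{calculus}, whose error is $O(\eps s^{-2})=O(\eps^{1/5})$ by \eqref{w}. Subtracting \eqref{id1}, we obtain
\be\label{deriv}
\begin{split}
-\calQ'(t)={}&\EE\iint\tr\big(\pa_tW\,(m-\sg)\big)\,dZ\,d\nu+\EE\iint\tr(\sL_w\,\sg)\,dZ\,d\nu\\
&+\EE\iint\tr\big((\sR+\sL_w)(m-\sg)\big)\,dZ\,d\nu+O(\eps^{1/16}).
\end{split}
\ee
The first term equals $\langle\pa_tW\rangle-\int\rho\,\pa_tW+O(\eps)$. By \eqref{id2} and \eqref{m1}, the second one equals
$$-\EE\int w\,\pa_t\rho=-\EE(\sigma-\rho,G_s\pa_t\rho)=-\langle\pa_tW\rangle+\int\rho\,\pa_tW+O(s).$$
So these two terms cancel, up to $O(s)$. The third term is bounded by $C\calR(t)$, thanks to \eqref{c1}, \eqref{c2} and \eqref{w}. Thus
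\be\label{gron}
|\calQ'(t)|\leq C\calR(t)+C\eps^{1/16}.
\ee

\step{Step 3: the initial value.} We claim that
\be\label{init}
\calQ(0)\leq C(\delta+\eps).
\ee
In Theorem \ref{theo2} we have $\sg=\ff$, and \eqref{init} follows from \eqref{hyp}, \eqref{m1} and \eqref{traceT}.

In Theorem \ref{theo1} we must compare the spectral projectors of $\gamma(0)$ and of $\ff(0)$. We omit the time $t=0$. Write $\calT(a)=\calW^*a\calW$, where $\calW u(Z)=\sqrt N\langle\psi_Z,u\rangle$ is an isometry, and let $\mathcal P=1-\calW\calW^*$. For a compactly supported symbol $a$,
\begin{align*}
\|\mathcal Pa\calW\|_{\HS}^2&=\frac{N^2}2\iint\|a(Z)-a(Z')\|_{\HS}^2\,|\langle\psi_Z,\psi_{Z'}\rangle|^2\,dZ\,dZ'\\
&\leq CN\eps\int\|\na a\|_{\HS}^2\,dZ.
\end{align*}
Since $\calT(aa')-\calT(a)\calT(a')=\calW^*a\mathcal Pa'\calW$, the choice $a=\ff$, $a'=e^{i\tau\ff}-1$ gives
$$\|\calT(\ff e^{i\tau\ff})-\calT(\ff)\calT(e^{i\tau\ff})\|_1\leq CN\eps|\tau|.$$
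Differentiating $e^{-i\tau\calT(\ff)}\calT(e^{i\tau\ff})$ in $\tau$, and then using \eqref{hyp}, we get
$$\|e^{i\tau\gamma}-\calT(e^{i\tau\ff})\|_1\leq N\delta|\tau|+CN\eps\tau^2.$$
Now $\int_0^1e^{i\tau\lambda}\gamma_\lambda\,d\lambda=(e^{i\tau\gamma}-1)/(i\tau)$, and the same relation links $\sg$ to $\ff$. Hence, for all $\tau\in\RR$,
$$\Big\|\int_0^1e^{i\tau\lambda}\big(\gamma_\lambda-\calT(\sg)\big)d\lambda\Big\|_1\leq N\delta+CN\eps|\tau|.$$
Extend $\theta$ to a smooth $2$-periodic function of $\lambda$ and expand it in Fourier series. The coefficients decay rapidly, so this estimate and \eqref{traceT} give
$$\langle b\rangle=\iint\theta\tr\sg\,dZ\,d\nu+O(\delta+\eps).$$
This proves \eqref{init}.

\step{Step 4: conclusion.} By \eqref{lower}, \eqref{gron}, \eqref{init} and the Gronwall lemma,
\be\label{final}
\sup_{0\leq t\leq T}\calR(t)\leq C(\delta+\eps^{1/16}).
\ee
Let $\gamma_\lambda'=\calT(\sg)$, so that $0\leq\gamma'_\lambda\leq1$ and $\int\gamma'_\lambda\,d\nu=\calT(\ff)$. We write
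$$\gamma_\lambda-\gamma'_\lambda=(1-\gamma'_\lambda)\gamma_\lambda-\gamma'_\lambda(1-\gamma_\lambda).$$
The Cauchy-Schwarz inequality for Hilbert-Schmidt operators gives
$$\|\gamma_\lambda-\gamma'_\lambda\|_1^2\leq\Tr(\gamma_\lambda+\gamma'_\lambda)\,\Tr\big((1-\gamma'_\lambda)\gamma_\lambda+\gamma'_\lambda(1-\gamma_\lambda)\big).$$
The last trace equals $N\int\tr((1-\sg)m+\sg(1-m))\,dZ$. We average, and use \eqref{c3} and \eqref{m1}:
$$\frac1N\|\gamma(t)-\calT(\ff(t))\|_1\leq C\big(\calR(t)+\calR(t)^{1/2}\big)^{1/2}+C\eps.$$
With \eqref{final}, this is \eqref{concl}. Theorems \ref{theo1} and \ref{theo2} are proved.\qed

\begin{remark}\label{slater}
In Theorem \ref{theo2}, hypothesis \eqref{hyp} served only to obtain \eqref{init}, which itself bounds $\calE^\eps$. Since $\calQ(0)$ is affine in $\Gamma(0)$, at least one Slater determinant of the mixture in Comment 2 satisfies $\calQ(0)\leq C\eps$. The pure state evolving from it satisfies \eqref{concl} with $\delta=0$.
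\end{remark}

\appendix

\section{Proof of Proposition \ref{cauchy}}\label{appA}

Let $|\cdot|_k$ be the supremum norm of the derivatives of order at most $k$ in $X$ (and $v$), with no derivative in $z$. The formula $G=\int_0^\infty e^{\tau\Delta}d\tau$ gives
\be\label{green}
G(x,x')+\int_0^1|\na_XG(x,x')|\,dz'\leq\frac C{|X-X'|},\qquad|G\rho|_{k+1}\leq C|\rho|_k.
\ee
Since $|e^{\tau\Delta}\rho|_2\leq Ce^{-\tau}\min(\tau^{-1}|\rho|_0,\tau^{-1/2}|\rho|_1)$, it also gives
\be\label{log}
|G\rho|_2\leq C\big(1+|\rho|_0\log(2+|\rho|_1)\big).
\ee
The eigenvalues being simple, $E_p$ and $\chi_p\in H^2$ are smooth functions of $v$ and of the transverse potential in $L^\infty(0,1)$. Their derivatives are bounded on bounded sets, because each spectral gap is bounded below there, by weak-$*$ compactness.

\step{Step 1: the problem at fixed time.} We use the convex formulation of \cite{N,BM1}. Let $f_0\geq\dots\geq f_P\geq0$ be bounded and compactly supported. The function
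$$\sum_pf_pE_p[W]=\sum_p(f_p-f_{p+1})(E_0+\dots+E_p)[W]$$
is concave in $W(X,\cdot)$, and Lipschitz for the $L^\infty_z$ norm. As $H^1_0(\Omega)\subset L^2_XL^\infty_z$, the functional
$$\frac12\int|\na W|^2-\sum_p\int f_pE_p[W]\,dZ$$
is continuous, coercive and strictly convex on $H^1_0(\Omega)$. Its minimizer is the unique solution of $W=G\rho[f,W]$. Since $\rho\in L^\infty_XL^1_z$, \eqref{green} shows that $W$ is bounded, and hence so is $\rho$.

Under Assumption \ref{ass}, we claim that
\be\label{ell}
|W|_{k+1}\leq C_k(1+|\phi|_k),\qquad|W-\widetilde W|_1\leq C|\phi-\widetilde\phi|_0,
\ee
where $\widetilde W$ corresponds to a second family $\widetilde\phi$. In case (S), the constants depend only on the size of the supports. In case (F), we restrict $\phi$ and $\widetilde\phi$ to a small $C^1$ neighbourhood of the data. The Fermi surfaces are then graphs in fixed charts, with $C^k$ norms at most $C_k(1+|\phi|_k)$.

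In both cases, the usual composition estimates give $|\rho|_k\leq C_k(1+|\phi|_k+|W|_k)$. By \eqref{green} and induction, $W$ is smooth in $X$. The first estimate in \eqref{ell} follows by interpolating $|W|_k$ between $|W|_0$ and $|W|_{k+1}$.

For the second one, concavity gives
$$\|\na(W-\widetilde W)\|_{L^2}^2\leq\int(W-\widetilde W)\big(\rho[f,\widetilde W]-\rho[\widetilde f,\widetilde W]\big).$$
As $\int|f_p-\widetilde f_p|\,dv\leq C|\phi-\widetilde\phi|_0$, we get $\|W-\widetilde W\|_{L^2_XL^\infty_z}\leq C|\phi-\widetilde\phi|_0$. Moreover, by \eqref{green},
$$|W-\widetilde W|_1\leq C|\phi-\widetilde\phi|_0+C|W-\widetilde W|_0.$$
We absorb the last term using $|u|_0\leq a|u|_1+C_a\|u\|_{L^2_XL^\infty_z}$ with $a$ small.

\step{Step 2: local existence.} Given an iterate $\phi^j$, compute $W^j$ by Step 1, and let $\phi^{j+1}_p$ be the initial datum transported by the flow of $E_p[W^j]$. By \eqref{ell}, on a short time interval independent of $j$, these flows stay $C^1$-close to the identity on a fixed neighbourhood of the supports. So Assumption \ref{ass} is preserved and $|\phi^j|_1$ is bounded. The estimates for linear transport equations then give
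\begin{align*}
|\phi^{j+1}(t)|_k&\leq C_k+C_k\int_0^t\big(|\phi^{j+1}|_k+|\phi^j|_k\big),\\
|\phi^{j+1}(t)-\phi^j(t)|_0&\leq C\int_0^t|\phi^j-\phi^{j-1}|_0.
\end{align*}
Hence the iterates converge in every $C^k$. The second estimate also proves uniqueness.

The differential of $W\mapsto W-G\rho[f,W]$ on $C^k(\TT^2;C([0,1]))$ is a compact perturbation of the identity, and it is injective by concavity. By the implicit function theorem, $W$ has as many time derivatives as $\phi$. The transport equation gives one more to $\phi$, so the solution is smooth in time. Finally,
$$\frac{d\calE}{dt}=\sum_p\int f_p\,\pa_tE_p\,dZ-\int\rho\,\pa_tW\,dx=0.$$

\step{Step 3: continuation in case {\rm (S)}.} Let $L(t)\geq2$ be the largest of $2$ and of the values of $|v|$ on the supports up to time $t$. Set $n(X)=\sum_p\int f_p\,dv$. The energy bounds $\sum_p\int|v|^2f_p\,dZ$. As $0\leq f_p\leq1$, we get $\|n\|_{L^2}\leq C$ and $\|n\|_{L^\infty}\leq CL^2$. Therefore
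$$\sup_X\int\frac{n(X')}{|X-X'|}\,dX'\leq C\log L,\qquad|W|_0\leq C\log L.$$
For $|v|\leq L$, the oscillation in $z$ of the potential in $\sH$ is thus at most $CL$. Hence $\|\chi_p\|_{L^\infty}^2\leq2\|\pa_z\chi_p\|_{L^2}\leq CL^{1/2}$ for $p\leq P$. By \eqref{green},
$$L'\leq|V_c+W|_1\leq CL^{1/2}\log L.$$
So $L$, $|\rho|_0$ and $|W|_1$ are bounded on bounded intervals.

By \eqref{log}, we then have $\frac d{dt}|\phi|_1\leq C|\phi|_1\log(2+|\phi|_1)$, so $|\phi|_1$ is bounded too. By \eqref{ell}, the higher norms satisfy linear differential inequalities. If $T_{max}<\infty$, the solution is therefore smooth up to $T_{max}$. If (S) held at that time, Step 2 would extend it further.\qed

\section{Proof of Lemma \ref{commutator}}\label{appB}

\step{Step 1: densities at bounded momentum.} Let $\mathcal K=N^{-1}\Tr(-\pa_z^2)\gamma'$, so that $\mathcal K\leq N^{-1}\Tr h\gamma'$. Let $a(v)$ be a scalar function bounded by $1$ and supported in $|v|\leq L$, with $L\geq1$.

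The diagonal in $X$ of $N^{-1}a(D)\gamma'a(D)^*$ is an operator $\gamma_X$ on $L^2(0,1)$. It satisfies
$$0\leq\gamma_X\leq\frac1N\sum_{v\in2\pi\eps\mathbb Z^2}|a(v)|^2\leq CL^2,\qquad\int\tr(-\pa_z^2)\gamma_X\,dX\leq\mathcal K.$$
The one-dimensional Lieb-Thirring inequality \cite{LT} states that
$$\int\gamma_X(z,z)^3\,dz\leq C\|\gamma_X\|^2\tr(-\pa_z^2)\gamma_X.$$
So the density of $N^{-1}a(D)\gamma'a(D)^*$ has $L^3(\Omega)$ norm at most $CL^{4/3}\mathcal K^{1/3}$. The same bound holds with $e^{-ik\cdot X}\gamma'e^{ik\cdot X}$ in place of $\gamma'$.

For two such functions $a_1,a_2$, with radii $L_1,L_2$, the Cauchy-Schwarz and H\"older inequalities now give
\be\label{basic}
\frac1N\big|\Tr\big(e^{ik\cdot X}a_1(D)\,F\,a_2(D)\,\gamma'\big)\big|\leq C(L_1L_2)^{2/3}\,\mathcal K^{1/3}\,\|F\|_{L^{3/2}}.
\ee

\step{Step 2: the scalar part.} Write $\Op(\theta)=\sum_ke^{ik\cdot X}\theta_k(D)$. The functions $\theta_k$ are supported in $|v|\leq R$, and all their $C^n$ norms decay rapidly in $k$. It is thus enough to estimate $e^{ik\cdot X}[F,u(D)]$ for a single function $u=\theta_k$. With $J=\un_{\{|D|\leq2R\}}$ and $J_L=\un_{\{L<|D|\leq2L\}}$, we have
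$$[F,u(D)]=J[F,u(D)]J+\sum_{L=2R,4R,\dots}\big(J_LFu(D)-u(D)FJ_L\big).$$
Writing $u(v)=\int\hat u(y)e^{iy\cdot v}dy$, the first term is
$$\int\hat u(y)\,J\big(F-F(\cdot+\eps y,\cdot)\big)e^{iy\cdot D}J\,dy.$$
By \eqref{basic}, it contributes at most $C\eps^\beta[F]_\beta\mathcal K^{1/3}$.

The term of index $L$ involves only the frequencies of $F$ in $X$ larger than $L/(2\eps)$. We may therefore subtract from $F$ its convolution in $X$ with a Schwartz approximate identity at scale $\eps/L$, whose spectrum lies below this threshold. The difference has $L^{3/2}$ norm at most $C(\eps/L)^\beta[F]_\beta$. By \eqref{basic}, these terms contribute at most
$$C\sum_LL^{2/3}(\eps/L)^\beta[F]_\beta\,\mathcal K^{1/3}\leq C\eps^\beta[F]_\beta\,\mathcal K^{1/3},$$
because $\beta>2/3$. Dividing by $\eps$ gives the first term in the lemma.

\step{Step 3: the corrector.} Write $\Op(\sA)=\sum_ke^{ik\cdot X}\sA_k(D)$. The kernel of $\sA_k(v)$ is bounded by $C(1+|k|)^{-3}\un_{\{|v|\leq2R\}}$. Hence
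$$\|F\sA_k(D)\|_{\HS}^2=\sum_{v\in2\pi\eps\mathbb Z^2}\int\|F(X,\cdot)\sA_k(v)\|_{\HS}^2\,dX\leq\frac{CN}{(1+|k|)^6}\|F\|_{L^2}^2,$$
and likewise for $\sA_k(D)F$. Since $\|\gamma'\|_{\HS}^2\leq\Tr\gamma'$, summing over $k$ gives the second term in the lemma.\qed

\section{Proof of Proposition \ref{counter}}\label{appC}

We use the familiar symmetry-breaking instability of the odd state in a double well. Parity is understood with respect to $z=1/2$. On functions of $z$ alone, $G=(-\pa_z^2)^{-1}$ has a kernel bounded by $1/4$.

\step{Step 1: an unstable excited state.} Let $U\geq0$ be smooth, even, and positive exactly on $(\frac13,\frac23)$. Let $(e_p,\chi_p)$ be the eigenpairs of $H=-\pa_z^2+1+AU$. As $A\to\infty$, they converge to eigenpairs of the Dirichlet problem on $(0,\frac13)\cup(\frac23,1)$. Hence
$$e_1-e_0\to0,\qquad e_2-e_1\to27\pi^2,\qquad(\chi_0\chi_1,G(\chi_0\chi_1))\to c_0>0.$$
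Set $V_c=1+AU-G\chi_1^2\geq0$. Choose $f\in C_c^\infty(\RR^2;[0,1])$ with $\int f=1$. Then $\ff=f(v)\Pi_1$ is a stationary solution of \eqref{VSP}.

In the time $\tau=t/\eps$, and up to a phase, \eqref{1D} reads
\be\label{rot}
i\pa_\tau u=\big(H-e_1+G(|u|^2-\chi_1^2)\big)u.
\ee
Its linearization at $\chi_1$, for $u=\chi_1+a+ib$, is $\pa_\tau a=L_-b$, $\pa_\tau b=-L_+a$, where
$$L_-=H-e_1,\qquad L_+=L_-+2\chi_1G\chi_1.$$
These operators preserve even functions. For an even function $a=\alpha\chi_0+a^\perp$ with $a^\perp\perp\chi_0$,
$$(a,L_+a)\geq\big((\chi_0\chi_1,G(\chi_0\chi_1))-(e_1-e_0)\big)\alpha^2+\big(e_2-e_1-\tfrac12\big)\|a^\perp\|^2.$$
Fix $A$ so large that $L_+$ is positive definite on even functions.

The quotient $(y,L_-y)/(y,L_+^{-1}y)$ is bounded below on even functions of $H^1_0$, and it is negative at $y=\chi_0$. By compactness, it attains a minimum $-\mu^2$ with $\mu>0$. If $y$ is a minimizer, then $(a,b)=(L_+^{-1}y,-y/\mu)$ is an eigenvector of the linearized equation with eigenvalue $\mu$.

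\step{Step 2: the solution.} The time-one map of \eqref{rot} is smooth on $H^1_0(0,1)$. Its differential at $\chi_1$ is a compact perturbation of a unitary operator for the norm $(u,Hu)^{1/2}$. So its spectrum outside the unit disc is discrete, and it contains $e^\mu$. The strong unstable manifold theorem gives a solution $u\not\equiv\chi_1$ of \eqref{rot} with
$$\|u(\tau)-\chi_1\|_{H^1}\leq Ce^{c\tau}\qquad\text{for }\tau\leq0,$$
for some $c>0$. It has the same mass and energy as $\chi_1$. The functions $e^{i\vartheta}\chi_1$ are equilibria, so $u(0)$ is not one of them, and $|u(0)\rangle\langle u(0)|\neq\Pi_1$.

On $L^2(\TT^2)$, the operator $\calT(f)$ is a Fourier multiplier of trace $N$. With $\tau_\eps=c^{-1}|\log\eps|$, it follows that
$$\gamma(t)=\calT(f)\otimes|u(t/\eps-\tau_\eps)\rangle\langle u(t/\eps-\tau_\eps)|$$
solves \eqref{SP} and satisfies \eqref{hyp} with $\delta=O(\eps)$. At the time $t=\eps\tau_\eps$,
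$$\frac1N\|\gamma(t)-\calT(\ff)\|_1=\big\||u(0)\rangle\langle u(0)|-\Pi_1\big\|_1>0,$$
and the right-hand side does not depend on $\eps$.\qed

\begin{thebibliography}{99}

\bibitem{AFS} T. Ando, A. B. Fowler, F. Stern, {\em Electronic properties of two-dimensional systems}, Rev. Mod. Phys. 54 (1982).

\bibitem{BACM} N. Ben Abdallah, F. Castella, F. M\'ehats, {\em Time averaging for the strongly confined nonlinear Schr\"odinger equation, using almost-periodicity}, J. Differential Equations 245 (2008).

\bibitem{BM1} N. Ben Abdallah, F. M\'ehats, {\em On a Vlasov-Schr\"odinger-Poisson model}, Comm. Partial Differential Equations 29 (2004).

\bibitem{BM2} N. Ben Abdallah, F. M\'ehats, {\em Semiclassical analysis of the Schr\"odinger equation with a partially confining potential}, J. Math. Pures Appl. 84 (2005).

\bibitem{BAMP} N. Ben Abdallah, F. M\'ehats, O. Pinaud, {\em Adiabatic approximation of the Schr\"odinger-Poisson system with a partial confinement}, SIAM J. Math. Anal. 36 (2005).

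\bibitem{BMQ} N. Ben Abdallah, F. M\'ehats, G. Quinio, {\em Global existence of classical solutions for a Vlasov-Schr\"odinger-Poisson system}, Indiana Univ. Math. J. 55 (2006).

\bibitem{BPS} N. Benedikter, M. Porta, B. Schlein, {\em Mean-field evolution of fermionic systems}, Comm. Math. Phys. 331 (2014).

\bibitem{Br} Y. Brenier, {\em Convergence of the Vlasov-Poisson system to the incompressible Euler equations}, Comm. Partial Differential Equations 25 (2000).

\bibitem{CF} R. Carles, C. Fermanian Kammerer, {\em A nonlinear adiabatic theorem for coherent states}, Nonlinearity 24 (2011).

\bibitem{CS} L. Chen, S. Stegm\"uller, {\em From many-body Schr\"odinger dynamics to magnetic Vlasov equation}, arXiv:2611.10583.

\bibitem{CLS} J. J. Chong, L. Lafleche, C. Saffirio, {\em From many-body quantum dynamics to the Hartree-Fock and Vlasov equations with singular potentials}, arXiv:2103.10946.

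\bibitem{DM} F. Delebecque-Fendt, F. M\'ehats, {\em An effective mass theorem for the bidimensional electron gas in a strong magnetic field}, Comm. Math. Phys. 292 (2009); arXiv:0902.1005.

\bibitem{FJ} C. Fermanian Kammerer, A. Joye, {\em A nonlinear quantum adiabatic approximation}, Nonlinearity 33 (2020).

\bibitem{FLLS} R. L. Frank, M. Lewin, E. H. Lieb, R. Seiringer, {\em A positive density analogue of the Lieb-Thirring inequality}, Duke Math. J. 162 (2013).

\bibitem{LL} J.-M. L\'evy-Leblond, {\em Nonsaturation of gravitational forces}, J. Math. Phys. 10 (1969).

\bibitem{L} E. H. Lieb, {\em Variational principle for many-fermion systems}, Phys. Rev. Lett. 46 (1981).

\bibitem{LT} E. H. Lieb, W. Thirring, {\em Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities}, in Studies in Mathematical Physics, Princeton University Press, 1976.

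\bibitem{MRW} P. A. Markowich, G. Rein, G. Wolansky, {\em Existence and nonlinear stability of stationary states of the Schr\"odinger-Poisson system}, J. Stat. Phys. 106 (2002).

\bibitem{NS} H. Narnhofer, G. L. Sewell, {\em Vlasov hydrodynamics of a quantum mechanical model}, Comm. Math. Phys. 79 (1981).

\bibitem{N} F. Nier, {\em A variational formulation of Schr\"odinger-Poisson systems in dimension $d\leq3$}, Comm. Partial Differential Equations 18 (1993).

\bibitem{Sp} C. Sparber, {\em Weakly nonlinear time-adiabatic theory}, Ann. Henri Poincar\'e 17 (2016).

\bibitem{T} S. Teufel, {\em Adiabatic perturbation theory in quantum dynamics}, Lecture Notes in Mathematics 1821, Springer, 2003.

\end{thebibliography}

\end{document}
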